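\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tI}{\tilde I}
\newcommand{\tP}{\tilde P}
\newcommand{\tX}{\tilde X}
\newcommand{\tK}{\tilde K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\gf}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
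\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Optimal bounds for reconstructing\\[4pt] algebraic cycles from their periods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Z$ be an algebraic cycle of dimension $k$ on a smooth hypersurface of dimension $2k$ and degree $d$. Suppose that its support $Y$ lies in a $k$-dimensional intersection of hypersurfaces of degree $m$; one can always take $m=\deg Y$. We prove that the forms of degree less than $d-m$ which annihilate the periods of $Z$ are exactly the equations of $Y$. In particular, $Z$ can be reconstructed from its periods when $d>2m$. No assumption is made on the dimension, the singularities or the coefficients of $Z$.

If forms of degree $m$ define $Y$ as a scheme away from a subset of smaller dimension, we also determine the annihilator in all degrees less than $2(d-m)$, in terms of first order deformations of $Z$. Both bounds are optimal in every dimension.
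\end{abstract}

\section{Introduction}

The periods of a $k$-dimensional cycle $Z$ on a smooth hypersurface $X\subset\Pp^{2k+1}_\Cc$ of degree $d$ define a homogeneous ideal $\tI_Z$, which contains the ideal $I(Y)$ of the support $Y$ of $Z$. Movasati and Sert\"oz~\cite{MS} use this ideal to compute the equations of $Y$ from the periods. Their method works in those degrees where $\tI_Z$ and $I(Y)$ coincide. Building on~\cite{Dan}, they show that the two ideals coincide in degrees $<d-m$ if $Y$ is a complete intersection of forms of degree at most $m$~\cite[Corollary~2.7]{MS}. They also reconstruct twisted cubics when $d\ge5$~\cite[Proposition~2.15]{MS}. They leave open how to find this range of degrees in advance for other subvarieties. In this article we do so for all cycles.

For curves on surfaces the problem goes back to Griffiths and Harris~\cite{GH}. The best results we know of are due to Cifani, Pirola and Schlesinger~\cite{CPS}, who rely on work of Ellingsrud and Peskine~\cite{EP}. They reconstruct a curve of Castelnuovo--Mumford regularity $r$ when $d>2r$~\cite[Corollary~3.4]{CPS}, give finer bounds for arithmetically Cohen--Macaulay curves and general rational curves, and pose the problem of extending these results to higher dimensions. In higher dimensions, Otwinowska~\cite{Otw} extracts subvarieties from the same ideal in an asymptotic range, where $d$ exceeds a large power of their degree.

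\subsection{Outline of the method}

Suppose that every component of $Y$ is a component of the zero set of $I(Y)_m$. Our first result (Theorem~\ref{thm:main}) is that
\begin{equation}\label{eq:introA}
 \tI_{Z,u}=I(Y)_u\qquad\text{for all } u<d-m .
\end{equation}
Thus the bound for complete intersections holds for all cycles. The hypothesis is set-theoretic, does not involve the regularity, and always holds for $m=\deg Y$. It follows that $Z$ is recovered from its periods when $d>2m$ (Corollary~\ref{cor:reconstruct}). Neither bound can be improved, for any $k$ and $m$ (Example~\ref{ex:sharp1}).

For the proof, we attach to a form $p\in\tI_Z$ a cohomology class on the complement of the zero set of $I(Y)_m$. The boundary of this class along $Y$ records $p|_Y$. We show that the class extends with logarithmic poles to a resolution of $I(Y)_m$, where an Akizuki--Nakano type theorem forces it to vanish. The idea of turning the degree of the equations into positivity on a blow-up is that of Bertram, Ein and Lazarsfeld~\cite{BEL}. For $u=0$ the statement is a linear independence of cycle classes, close in spirit to the Lefschetz type results of~\cite{OS}.

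\subsection{The remaining equations}

From degree $d-m$ on, $\tI_Z$ may contain forms that do not vanish on $Y$. These need not be accounted for by the Jacobian ideal and by other subvarieties with proportional periods: this was asked in~\cite[Question~2.12]{MS} and answered negatively in~\cite[Theorem~1.2]{CPS}. We show that, in twice the range of~\eqref{eq:introA}, they are accounted for by deformations.

Let $f$ be the equation of $X$, and suppose that $I(Y)_m$ defines $Y$ as a scheme outside a subset of dimension $<k$. Our second result (Theorem~\ref{thm:second}) is that
\begin{equation}\label{eq:introB}
 \tI_{Z,u}=\{p\mid p|_Y=\varphi(f)\text{ for some }\varphi\in T_Z(u-d)\}\qquad\text{for all }u<2(d-m).
\end{equation}
Here $T_Z(l)$ is a space of twisted first order deformations of the cycle $Z$ in $\Pp^{2k+1}$. It does not depend on $X$, and for smooth $Y$ it is the space of sections of the twisted normal bundle. When $d\ge 2m$, formula~\eqref{eq:introB} gives the exact degree at which $\tI_Z$ and $I(Y)$ begin to differ. The bound $2(d-m)$ is optimal for all $k\ge1$ and $m\ge2$ (Example~\ref{ex:sharp2}). The model for~\eqref{eq:introB} is a lemma on curves of Ellingsrud and Peskine~\cite[Lemma~1.10]{EP}, see also~\cite[Lemma~2.5]{CPS}.

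\subsection{Applications to smooth subvarieties}

For smooth $Y$ the range of reconstruction can be read off from the normal bundle (Corollary~\ref{cor:level}). For instance, Veronese surfaces and rational normal scrolls spanning $\Pp^{2k+1}$ are recovered from their periods in every smooth hypersurface of degree at least $4$. We also show that $Y$ is semiregular in $X$ as soon as $d>2m$, so that the variational Hodge conjecture holds for its class (Corollary~\ref{cor:semiregular}). Dan and Kaur~\cite{DK} proved semiregularity in hypersurfaces of sufficiently large degree.

\subsection{Notation}

We work over $\Cc$. Fix $k\ge1$, and put $P=\Pp^{2k+1}$ and $S=\Cc[x_0,\dots,x_{2k+1}]$. Let $X=V(f)\subset P$ be a smooth hypersurface of degree $d\ge2$, and let $\sigma=(k+1)(d-2)$. A \emph{cycle} is a finite sum $Z=\sum a_iY_i$, where the $Y_i\subset X$ are distinct irreducible subvarieties of dimension $k$ and $a_i\in\Cc\setminus\{0\}$. Its support $Y=\bigcup Y_i$ carries the reduced structure, and $\eta_i$ is the generic point of $Y_i$. We write $V_m(Y)\subset P$ for the subscheme defined by $I(Y)_m$.

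\section{Reconstructing the equations of a cycle}

In this section we express membership in $\tI_Z$ by the vanishing of a cohomology class, lift this condition to a resolution, and deduce~\eqref{eq:introA}. We use the following standard facts.

\begin{enumerate}
\item[(F1)] (Bott.) For $0<q<2k+1$ we have $\HH^q(P,\Omega^j_P(l))=0$, unless $q=j$ and $l=0$.

\item[(F2)] Let $\mathcal E$ be a vector bundle on a smooth variety $M$, and let $T\subset M$ be closed of codimension at least $c$. Then $\HH^q_T(M,\mathcal E)=0$ for $q<c$. Hence $\HH^c_T(M,\mathcal E)$ depends only on the components of $T$ of codimension $c$, and an element is determined by its germs at their generic points $\eta$. If $w_1,\dots,w_c$ generate the maximal ideal $\fm$ of $\co_{M,\eta}$, the germs killed by $\fm$ are the generalized fractions
\[
 \gf{e}{w_1,\dots,w_c},\qquad e\in\mathcal E_\eta .
\]
Such a fraction is zero if and only if $e\in\fm\mathcal E_\eta$.

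\item[(F3)] An irreducible subvariety $T\subset M$ of codimension $c$ has a cycle class $[T]\in\HH^c_T(M,\Omega_M^c)$. Up to a universal sign, its germ is the fraction with $e=\dd w_1\wedge\dots\wedge\dd w_c$. If $\mu\colon M'\to M$ is a morphism of smooth projective varieties, then $\mu^*[T]\in \HH^c_{\mu^{-1}T}(M',\Omega^c_{M'})$ is a linear combination of classes of subvarieties of codimension $c$ contained in $\mu^{-1}T$. Indeed, the cycle map on Chow groups with supports commutes with pull-back~\cite[\S3.1]{CR}.
\end{enumerate}

\subsection{The ideal of a cycle and local cohomology}

Let $\Omega=\sum(-1)^ix_i\,\dd x_0\cdots\widehat{\dd x_i}\cdots\dd x_{2k+1}$. For $q\in S_\sigma$ let $\omega_q\in F^k\HH^{2k}(X,\Cc)$ be the Griffiths residue of $q\Omega/f^{k+1}$.

\begin{definition}[{\cite[Definition~2.1]{MS}}]
The ideal $\tI_Z\subset S$ has graded pieces
\[
 \tI_{Z,u}=\Big\{p\in S_u\ \Big|\ \int_Z\omega_{pq}=0\text{ for all }q\in S_{\sigma-u}\Big\}.
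\]
\end{definition}

Put $K^j=\Omega^j_P(\log X)(-X)$, so that there is an exact sequence
\begin{equation}\label{eq:K}
 0\to K^j\to\Omega^j_P\to\Omega^j_X\to0 .
\end{equation}
Denote by $\beta$ the connecting maps of its twists for $j=k$, with or without supports. The cycle $Z$ has a class $[Z]\in\HH^k_Y(X,\Omega^k_X)$. For $p\in S_u$ we define
\[
 \gamma_p=\beta(p[Z])\in\HH^{k+1}_Y(P,K^k(u)).
\]

\begin{lemma}\label{lem:criterion}
We have $p\in\tI_{Z,u}$ if and only if $\gamma_p$ maps to zero in $\HH^{k+1}(P,K^k(u))$.
\end{lemma}

\begin{proof}
Let $W=\bigoplus_i\co_P(-1)\,\dd x_i$. The bundle $\Omega^1_P(\log X)$ is the cokernel of the nowhere vanishing map $\dd f\colon\co_P(-d)\to W$. The Koszul complex therefore gives exact sequences
\begin{equation}\label{eq:koszul}
 0\to\Omega^j_P(\log X)\to(\Lambda^{j+1}W)(d)\to\dots\to(\Lambda^{2k+2}W)\big((2k+2-j)d\big)\to0 .
\end{equation}
For $j=k+1$ this is a resolution by $k+1$ sums of line bundles, the last of which is $\co_P(\sigma)$. Thus $\bigoplus_l\HH^k(P,\Omega^{k+1}_P(\log X)(l))$ is a cyclic $S$-module generated in degree $-\sigma$. By (F1), the residue maps its piece of degree $-u$ onto $\HH^k(X,\Omega^k_X(-u))$ for every $u\ge1$.

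Carlson and Griffiths~\cite{CG} give a class $\epsilon\in\HH^k(X,\Omega^k_X(-\sigma))$ such that the $(k,k)$-part of $\omega_q$ is $q\epsilon$ for all $q\in S_\sigma$. It is a constant multiple of the \v Cech cocycle $(\Omega_J/f_J)_J$ in the proof of~\cite[Proposition~2.2]{MS}. By~\cite{Gri}, $S_\sigma\epsilon$ is the primitive part of $\HH^k(X,\Omega^k_X)$, and it is isomorphic to the piece of degree $\sigma$ of the Jacobian ring. In particular $\epsilon\neq0$. The first paragraph now gives
\[
 \HH^k(X,\Omega_X^k(-u))=S_{\sigma-u}\,\epsilon\qquad(u\ge1).
\]

Up to a non-zero constant, $\int_Z\omega_{pq}$ is the Serre duality pairing of $q\epsilon$ with the image of $p[Z]$ in $\HH^k(X,\Omega^k_X(u))$. So for $u\ge1$ we have $p\in\tI_{Z,u}$ exactly when this image is zero. For $u=0$ we have $p\in\tI_{Z,0}$ exactly when it is a multiple of the $k$-th power of the hyperplane class. By (F1), in both cases the condition says that it comes from $\HH^k(P,\Omega^k_P(u))$, that is, that it is killed by $\beta$.
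\end{proof}

We now compute the germ of $\gamma_p$ at $\eta_i$. Trivialize $\co_P(1)$ there, and let $w_0$ be the function corresponding to $f$. Since $X$ is smooth, we can complete it to generators $w_0,\dots,w_k$ of the maximal ideal of $\co=\co_{P,\eta_i}$. Choose $z_1,\dots,z_k\in\co$ such that the $\dd w_j$ and $\dd z_j$ form a basis of $\Omega^1_P$ at $\eta_i$.

The module $K^k_{\eta_i}$ is free. It has one basis element for each monomial $\alpha$ of degree $k$ in these differentials: $\alpha$ itself if $\alpha$ involves $\dd w_0$, and $w_0\alpha$ otherwise. Let
\[
 \theta=w_0\,\dd w_1\wedge\dots\wedge\dd w_k,
\]
which is one of these basis elements. The sequence~\eqref{eq:K} splits as a direct sum according to the monomials, and the summand of $\theta$ is $0\to\co\xrightarrow{w_0}\co\to\co/w_0\to0$. After fixing the sign of $\beta$ once and for all, we get
\begin{equation}\label{eq:germ}
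 (\gamma_p)_{\eta_i}=a_i\gf{p\,\theta}{w_0,\dots,w_k}.
\end{equation}
By (F2), \emph{this germ is zero if and only if $p$ vanishes on $Y_i$}. Together with Lemma~\ref{lem:criterion}, this recovers the inclusion $I(Y)\subset\tI_Z$ of~\cite[Proposition~2.2]{MS}.

\subsection{Resolving the equations}\label{sec:resolution}

Fix $m<d$ with $I(Y)_m\neq0$. Let $V=V_m(Y)$, let $\fa$ be its ideal sheaf and let $U=P\setminus V$. Note that $X\not\subset V$.

We apply Hironaka's theorem to the marked ideal $(\fa,1)$ with boundary $X$, see~\cite[Theorem~2.4.1]{Wlo} or~\cite[Theorem~3.69]{Kol}. It gives a finite sequence of blow-ups $\pi_j\colon P_{j+1}\to P_j$, starting from $P_0=P$, with smooth irreducible centers $C_j$ and exceptional divisors $E_j=\pi_j^{-1}(C_j)$. Centers of codimension one are allowed. The sequence has the following properties, where $\fa_0=\fa$ and $\fa_{j+1}=\fa_j\cdot\co_{P_{j+1}}(E_j)$.
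\begin{itemize}
\item The reduced union of the strict transform $X_j$ of $X$ and all exceptional divisors on $P_j$ is a simple normal crossings divisor, and $C_j$ has simple normal crossings with it.
\item The center $C_j$ lies in the zero set of $\fa_j$, and the last $\fa_j$ is the unit ideal.
\end{itemize}
Let $\mu\colon\tP\to P$ be the composition, $\tX$ the strict transform of $X$, and $H$ the pull-back of a hyperplane. Write
\[
 \fa\cdot\co_{\tP}=\co_{\tP}(-F),\qquad \mu^*X=\tX+G,\qquad B=F-G,\qquad E=F_{\rm red},\qquad D=\tX+E .
\]
Then $D$ has simple normal crossings, $G$ is supported on $E$, and $\mu$ identifies $\tP\setminus E$ with $U$.

\begin{lemma}\label{lem:B}
The divisor $B$ is effective.
\end{lemma}

\begin{proof}
The corresponding divisors on $P_j$ satisfy $F_0=G_0=0$ and
\[
 F_{j+1}=\pi_j^*F_j+E_j,\qquad G_{j+1}=\pi_j^*G_j+(\operatorname{mult}_{C_j}X_j)\,E_j .
\]
The multiplicity is at most $1$ because $X_j$ is smooth.
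\end{proof}

Put $\tK^j=\Omega^j_{\tP}(\log D)(-\tX)$ and $E_X=E|_{\tX}$. We have the restriction and residue sequences~\cite[2.3]{EV}
\begin{gather}
 0\to\tK^j\to\Omega^j_{\tP}(\log E)\to\Omega^j_{\tX}(\log E_X)\to0,\label{eq:restriction}\\
 0\to\Omega^j_{\tP}(\log E)(-\tX)\to\tK^j\to\Omega^{j-1}_{\tX}(\log E_X)(-\tX)\to0.\label{eq:residue}
\end{gather}
Pull-back of forms maps~\eqref{eq:K} to~\eqref{eq:restriction}, isomorphically over $U$.

\begin{lemma}\label{lem:vanishing}
Let $r\ge1$ and $u<r(d-m)$ be integers. Then
\[
 \HH^q\big(\tP,\tK^j(uH+rB-(r-1)\tX)\big)=0\qquad\text{for } j+q\le2k .
\]
\end{lemma}

\begin{proof}
We use the logarithmic Akizuki--Nakano theorem in the following form. Let $D$ be a simple normal crossings divisor on a smooth projective variety $M$, and let $A$ be an integral divisor. Suppose that $A-\Delta$ is ample for some $\Qq$-divisor $\Delta$ supported on $D$ with coefficients in $[0,1)$. Then $\HH^q(M,\Omega^j_M(\log D)(-A))=0$ for $j+q<\dim M$. This is the Serre dual of the case ``$G=D$'' of~\cite[Theorem~2.1.1]{AMPW}, and it goes back to~\cite[\S6]{EV}.

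Since $\tX\sim dH-G$, the sheaf in the lemma is $\Omega^j_{\tP}(\log D)(-A)$ with
\[
 A=(rd-u)H-rF=r(mH-F)+\big(r(d-m)-u\big)H .
\]
The divisor $mH-F$ is base point free, so $A-H$ is nef. As $\mu$ is a composition of blow-ups, $H-\Delta$ is ample for some effective $\Qq$-divisor $\Delta$ supported on $E$ with small coefficients. Then $A-\Delta$ is ample.
\end{proof}

We write $\partial\colon\HH^q(U,\cdot)\to\HH^{q+1}_V(P,\cdot)$ for the boundary map, and we also denote by $\gamma_p$ its image in $\HH^{k+1}_V(P,K^k(u))$. The next lemma is the key step. It holds in every degree $u$.

\begin{lemma}\label{lem:lift}
If $p\in\tI_{Z,u}$, there is a class $\xi\in\HH^k(\tP,\tK^k(uH))$ with $\partial(\xi|_U)=\gamma_p$.
\end{lemma}

\begin{proof}
We first show that the pull-back of $[Z]$ is zero in $\HH^k_{E_X}(\tX,\Omega^k_{\tX}(\log E_X))$. By (F3) it is enough to show that $[T]$ maps to zero in $\HH^k_T(\tX,\Omega^k_{\tX}(\log E_X))$ for every $k$-dimensional irreducible subvariety $T\subset E_X$. By (F2) this can be checked at the generic point of $T$. The components of $E_X$ are smooth, so we can choose parameters $v_1,\dots,v_k$ there such that $v_1$ defines one of them. Then
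\[
 \dd v_1\wedge\dots\wedge\dd v_k=v_1\cdot\frac{\dd v_1}{v_1}\wedge\dd v_2\wedge\dots\wedge\dd v_k
\]
lies in $\fm\cdot\Omega^k_{\tX}(\log E_X)$, and the corresponding fraction is zero.

Pull-back commutes with the connecting maps of~\eqref{eq:K} and~\eqref{eq:restriction}. Hence $\mu^*\gamma_p=0$ in $\HH^{k+1}_E(\tP,\tK^k(uH))$. By Lemma~\ref{lem:criterion} we can write $\gamma_p=\partial\xi_0$ with $\xi_0\in\HH^k(U,K^k(u))$. In the exact sequence
\[
 \HH^k(\tP,\tK^k(uH))\to\HH^k(U,K^k(u))\to\HH^{k+1}_E(\tP,\tK^k(uH))
\]
the class $\xi_0$ maps to $\mu^*\gamma_p=0$. Therefore it extends to $\tP$.
\end{proof}

\subsection{The reconstruction theorem}

\begin{definition}\label{def:m}
We say that $Y$ is \emph{isolated in degree $m$} if every $Y_i$ is an irreducible component of the underlying set of $V_m(Y)$. We say that $Y$ is \emph{generically defined in degree $m$} if $V_m(Y)$ and $Y$ agree as schemes outside a closed subset of dimension $<k$.
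\end{definition}

The second condition implies the first. The first holds whenever $Y$ lies in a $k$-dimensional complete intersection of forms of degree at most $m$, reduced or not. Both hold for $m=\deg Y$. Indeed, the hypersurfaces which are cones over $Y_i$ have degree at most $\deg Y_i$. They define $Y_i$ as a set, and as a scheme at its smooth points~\cite[proof of Theorem~1]{Mum}. Now take products of their equations.

\begin{theorem}\label{thm:main}
Let $Z$ be a cycle on $X$ with support $Y$, and let $0\le u<d-m$. Every $p\in\tI_{Z,u}$ vanishes on each $Y_i$ which is an irreducible component of the underlying set of $V_m(Y)$. In particular, if $Y$ is isolated in degree $m$, then
\[
 \tI_{Z,u}=I(Y)_u .
\]
\end{theorem}

\begin{proof}
We may assume that such a component $Y_i$ exists, so that $I(Y)_m\neq0$ and Section~\ref{sec:resolution} applies. Take $\xi$ as in Lemma~\ref{lem:lift}. By Lemma~\ref{lem:B} there is an inclusion $\tK^k(uH)\subset\tK^k(uH+B)$, which is an equality over $U$. By Lemma~\ref{lem:vanishing} with $r=1$ we have $\HH^k(\tP,\tK^k(uH+B))=0$. Hence $\xi|_U=0$, and so $\gamma_p=0$ in $\HH^{k+1}_V(P,K^k(u))$.

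The sets $V$ and $Y$ coincide near $\eta_i$. Therefore the germ~\eqref{eq:germ} is zero, and $p$ vanishes on $Y_i$. The last statement follows because $I(Y)\subset\tI_Z$.
\end{proof}

\begin{corollary}\label{cor:reconstruct}
Let $Z$ and $Z'$ be cycles on $X$ whose supports $Y$ and $Y'$ are isolated in degrees $m$ and $m'$. For example, one can take $m=\deg Y$ and $m'=\deg Y'$.
\begin{enumerate}
\item If $d>2m$, then $\tI_{Z,m}=I(Y)_m$. Thus the $Y_i$ are among the components of the zero set of $\tI_{Z,m}$. If $Y$ is generically defined in degree $m$, they are exactly its $k$-dimensional components.
\item If $d>m+m'$ and $\int_Z\omega_q=\int_{Z'}\omega_q$ for all $q\in S_\sigma$, then $Z=Z'$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item is the case $u=m$ of Theorem~\ref{thm:main}. For the second, suppose that the support $Y''$ of $Z-Z'$ is not empty. By symmetry we may assume that it contains a component $Y_i$ of $Y$. As $m<d-m'$, we have
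\[
 I(Y)_m\subset\tI_{Z,m}=\tI_{Z',m}=I(Y')_m .
\]
Hence $I(Y)_m\subset I(Y'')_m$, and $Y_i$ is a component of $V_m(Y'')$. But $1\in\tI_{Z-Z',0}$, which contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:sharp1}
These bounds are optimal for all $k$ and all $1\le m<d$, even with $m=\deg Y$. Let $Y=V(g,x_1,\dots,x_k)$ be smooth with $\deg g=m$, and let $f=gh_0+x_1h_1+\dots+x_kh_k$ with general forms $h_j$ of the appropriate degrees. Then $X$ is smooth, by Bertini's theorem and because the $h_j$ have no common zero on $Y$.

Put $Y'=V(h_0,x_1,\dots,x_k)$. As $Y+Y'$ is a linear section of $X$, the cycles $Y$ and $-Y'$ have the same periods, while $\deg Y+\deg Y'=d$. Moreover, $h_0$ lies in $\tI_{Y,d-m}$ and does not vanish on $Y$.
\end{example}

\section{Equations coming from deformations}

In this section we determine $\tI_Z$ in degrees $<2(d-m)$. We keep the coordinates $w_j,z_j$ at the points $\eta_i$.

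\subsection{Normal fields along a cycle}

A \emph{normal field of degree $l$} along $Y$ is a collection $\varphi$ of rational sections of the twisted normal sheaves $N_{Y_i/P}(l)$, one for each $i$. Since $f\in I(Y)$, it gives a rational section $\varphi(f)$ of $\co_Y(d+l)$. At $\eta_i$ we can write $\varphi=\sum_{j=0}^kb_j\,\partial/\partial w_j$ with $b_j\in\Cc(Y_i)$, and then $\varphi(f)=b_0$. Contracting $\varphi$ with the cycle class of $Z$ in $P$ gives germs
\begin{equation}\label{eq:contraction}
 a_i\gf{\varphi\ctr(\dd w_0\wedge\dots\wedge\dd w_k)}{w_0,\dots,w_k}\in\HH^{k+1}_{\eta_i}(\Omega^k_P(l)).
\end{equation}

\begin{definition}
Let $T_Z(l)$ be the space of normal fields $\varphi$ of degree $l$ whose germs~\eqref{eq:contraction} come from a class $\nu_\varphi\in\HH^{k+1}_Y(P,\Omega^k_P(l))$.
\end{definition}

The space $T_Z(l)$ depends on the cycle $Z$ in $P$, but not on $X$. Describing first order deformations of a cycle by such classes is an idea of Ang\'eniol~\cite{Ang} and of Green and Griffiths~\cite{GG}.

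\begin{lemma}\label{lem:R1}
If the singular locus of $Y$ has codimension at least two in $Y$, then
\[
 T_Z(l)=\HH^0(Y_{\rm sm},N_{Y/P}(l)).
\]
\end{lemma}

\begin{proof}
By (F2), removing from $P$ a closed subset of codimension at least $k+3$ does not change $\HH^{k+1}_Y$. So we may remove the singular locus. Then $\HH^{k+1}_Y(\Omega_P^k(l))$ is the space of sections of the local cohomology sheaf, and a section whose generic germs are killed by the ideal of $Y$ is itself killed by it. The subsheaf killed by this ideal is the vector bundle $\Omega^k_P(l)|_Y\otimes\det N_{Y/P}$. Contraction embeds $N_{Y/P}(l)$ in it as a subbundle, and the lemma follows.
\end{proof}

Multiplication by $f$ defines a map $\Omega^k_P(u-d)\to K^k(u)$. It sends $\dd w_1\wedge\dots\wedge\dd w_k$ to $\theta$, and it sends each monomial involving $\dd w_0$ into $w_0K^k$. Therefore it sends the germ~\eqref{eq:contraction}, with $l=u-d$, to
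\begin{equation}\label{eq:times}
 a_i\gf{\varphi(f)\,\theta}{w_0,\dots,w_k}.
\end{equation}

\begin{proposition}\label{prop:easy}
Let $p\in S_u$, where $u$ is arbitrary. If $p|_Y=\varphi(f)$ for some $\varphi\in T_Z(u-d)$, then $p\in\tI_{Z,u}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:germ}, \eqref{eq:times} and (F2) we have $\gamma_p=f\nu_\varphi$. By (F1) we have $\HH^{k+1}(P,\Omega^k_P(u-d))=0$. So $\gamma_p$ maps to zero in $\HH^{k+1}(P,K^k(u))$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{The ideal in degrees below $2(d-m)$}

We need a local description of logarithmic forms on a single blow-up. Consider an open subset of $P$ over which $Y$ is smooth and $\mu$ is the blow-up of $Y$. Suppose it has coordinates $z_1,\dots,z_k,w_0,\dots,w_k$ with $X=V(w_0)$ and $Y=V(w_0,\dots,w_k)$. In the chart $w_a=s$, $w_j=sy_j$ for $j\neq a$, we have $\dd w_a/s=\dd s/s$ and $\dd w_j/s=\dd y_j+y_j\,\dd s/s$. This shows that
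\begin{align}
 \Omega^1_{\tP}(\log E)&=\bigoplus_{j=1}^k\co\,\dd z_j\oplus\bigoplus_{j=0}^k\co(E)\,\dd w_j,\label{eq:logE}\\
 \Omega^1_{\tP}(\log D)&=\bigoplus_{j=1}^k\co\,\dd z_j\oplus\co\,\frac{\dd w_0}{w_0}\oplus\bigoplus_{j=1}^k\co(E)\,\dd w_j.\label{eq:logD}
\end{align}
Since the center has codimension $k+1$, we also have
\begin{equation}\label{eq:direct}
 \mu_*\co(-E)=\mathcal I_Y,\qquad\mu_*\co(lE)=\co_P\ \ (l\ge0),\qquad R^q\mu_*\co(lE)=0\ \ (q>0,\ l\le k).
\end{equation}

\begin{theorem}\label{thm:second}
Let $Z$ be a cycle on $X$ whose support $Y$ is generically defined in degree $m$. For $0\le u<2(d-m)$ we have
\[
 \tI_{Z,u}=\{p\in S_u\mid p|_Y=\varphi(f)\text{ for some }\varphi\in T_Z(u-d)\}.
\]
\end{theorem}

\begin{proof}
One inclusion is Proposition~\ref{prop:easy}. For the other, let $p\in\tI_{Z,u}$ and put $L=uH+2B$. Take $\xi$ as in Lemma~\ref{lem:lift}. By Lemma~\ref{lem:B} we may view it in $\HH^k(\tP,\tK^k(L))$.

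\emph{Step I: the residue of $\xi$ extends to $\tP$.} By~\eqref{eq:residue}, $\xi$ has a residue
\[
 \rho\in\HH^k\big(\tX,\Omega^{k-1}_{\tX}(\log E_X)(L-\tX)\big).
\]
Lemma~\ref{lem:vanishing} with $r=2$ gives $\HH^{k+1}(\tP,\tK^{k-1}(L-\tX))=0$. By~\eqref{eq:restriction}, $\rho$ is then the restriction of a class
\[
 \zeta\in\HH^k\big(\tP,\Omega^{k-1}_{\tP}(\log E)(L-\tX)\big).
\]

\emph{Step II: the residue vanishes on a large open set.} Choose a closed subset $\Sigma\subset V$ of dimension $<k$, outside of which $V$ is equal to $Y$ and is smooth. Enlarge it to contain all images of centers $C_j$ that have dimension $<k$. Put $P^\circ=P\setminus\Sigma$ and $\tP^\circ=\mu^{-1}(P^\circ)$, and note that $U\subset P^\circ$.

Each remaining center dominates some $Y_i$. Over $P^\circ$, the first center dominating $Y_i$ is $Y_i$ itself. After this blow-up the ideal $\fa_j$ is trivial over $Y_i\setminus\Sigma$, so no later center dominates $Y_i$. Hence $\tP^\circ\to P^\circ$ is the blow-up of $Y\setminus\Sigma$. On $\tP^\circ$ we therefore have $F=G=E$ and $L-\tX\sim(u-d)H+E$.

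By~\eqref{eq:logE}, the bundle $\Omega^{k-1}_{\tP}(\log E)(E)$ is, locally over $P^\circ$, a sum of line bundles $\co(lE)$ with $1\le l\le k$. By~\eqref{eq:direct} its direct image is $\Omega_P^{k-1}$ and its higher direct images vanish. Thus $\zeta|_{\tP^\circ}$ lies in
\[
 \HH^k(P^\circ,\Omega^{k-1}_P(u-d))=\HH^k(P,\Omega^{k-1}_P(u-d))=0 .
\]
The first equality follows from (F2), since $\Sigma$ has codimension at least $k+2$. The second is (F1). So $\rho$ vanishes over $P^\circ$.

\emph{Step III: the normal field.} By Step~II and~\eqref{eq:residue}, $\xi|_{\tP^\circ}$ is the image of a class
\[
 \xi'\in\HH^k\big(\tP^\circ,\Omega^k_{\tP}(\log E)((u-d)H+E)\big).
\]
Let $\nu=\partial(\xi'|_U)$. The components of $V$ other than the $Y_i$ have dimension $<k$, so $\HH^{k+1}_V=\HH^{k+1}_Y$ for vector bundles on $P$. Hence
\[
 \nu\in\HH^{k+1}_Y(P,\Omega^k_P(u-d)),\qquad f\nu=\gamma_p .
\]

Now localize at $\eta_i$ and decompose $\xi'$ and $\nu$ according to the monomials $\alpha$ of degree $k$ in the $\dd z_j$ and $\dd w_j$. If $\alpha$ has $l$ factors $\dd w_j$, the $\alpha$-component of $\xi'$ lies in $(R^k\mu_*\co((l+1)E))_{\eta_i}$. This module is zero for $l<k$. For $l=k$ it is killed by every $w_j$, because multiplication by $w_j$ factors through $R^k\mu_*\co(kE)=0$.

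The map $\partial$ is $\co_{P,\eta_i}$-linear and respects the decomposition. So the germ of $\nu$ involves only monomials in $\dd w_0,\dots,\dd w_k$, and it is killed by the maximal ideal. By (F2), and since $a_i\ne0$, it has the form~\eqref{eq:contraction}. Therefore $\nu=\nu_\varphi$ for some $\varphi\in T_Z(u-d)$. Comparing~\eqref{eq:germ} with~\eqref{eq:times}, the equality $f\nu=\gamma_p$ gives $p|_Y=\varphi(f)$.
\end{proof}

\begin{remark}
The partial derivatives of $f$ lie in $\tI_Z$~\cite[Lemma~2.3]{MS}, and they do not all vanish on $Y$. So for $Z\neq0$ the ideals $\tI_Z$ and $I(Y)$ differ in degree $d-1$ at the latest. If $d\ge2m$ then $d-1<2(d-m)$, and Theorem~\ref{thm:second} determines the first degree in which they differ.
\end{remark}

\begin{example}\label{ex:sharp2}
The conclusion of Theorem~\ref{thm:second} can fail for $u=2(d-m)$, for all $k\ge1$ and $2\le m<d$. For $m=2$ the cycles below are combinations of two linear spaces, compare~\cite{Klo}.

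Write $m=a+b$ with $a,b\ge1$. Take general forms $g_0,g_1$ of degree $a$, general forms $g'_0,g'_1$ of degree $b$, and write $x$ for the list $x_2,\dots,x_k$. Put
\[
 Y_1=V(g_0,g_1,x),\qquad Y_2=V(g_0',g_1',x),\qquad f=\sum_{i,j=0}^1c_{ij}\,g_ig_j'+\sum_{s=2}^kx_sh_s,
\]
with general forms $c_{ij}$ of degree $d-m$ and $h=(h_2,\dots,h_k)$ of degree $d-1$. The intersection $Y_1\cap Y_2$ has dimension $k-2$, and it is empty if $k=1$. Away from it, the $g_ig_j'$ and the $x_s$ define $Y=Y_1\cup Y_2$ as a scheme. So $Y$ is generically defined in degree $m$.

The hypersurface $X$ is smooth. Off $Y$ this is Bertini's theorem. On $Y\setminus(Y_1\cap Y_2)$, $\dd f$ is a general member of a space of sections generating a bundle of rank $k+1$, so it has no zeros. On $Y_1\cap Y_2$ the $k-1$ forms $h_s$ have no common zero.

By~\cite{Dan}, see~\cite[Corollary~2.6]{MS}, $\tI_{Y_1}$ is the complete intersection ideal
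\[
 (g_0,\ g_1,\ c_{00}g_0'+c_{01}g_1',\ c_{10}g_0'+c_{11}g_1',\ x,\ h),
\]
and similarly for $Y_2$. Both are contained in the complete intersection ideal $\fb=(g_0,g_1,g_0',g_1',x,h)$. In both cases the matrix expressing the generators in terms of those of $\fb$ has determinant $\pm p$, where $p=\det(c_{ij})$ has degree $u=2(d-m)$. By Wiebe's theorem~\cite{Wie}, the colon of the smaller complete intersection by this determinant is the larger one:
\[
 (\tI_{Y_1}:p)=\fb=(\tI_{Y_2}:p).
\]
So the two linear forms $q\mapsto\int_{Y_i}\omega_{pq}$ on $S_{\sigma-u}$ are non-zero and have the same kernel. Hence $p\in\tI_Z$ for $Z=Y_1+cY_2$ with a suitable $c\ne0$.

Suppose that $p|_Y=\varphi(f)$ with $\varphi\in T_Z(u-d)$. By Lemma~\ref{lem:R1}, $\varphi$ is regular on $Y_1\setminus Y_2$, and hence on the smooth variety $Y_1$. Proposition~\ref{prop:easy} then gives $p\in\tI_{Y_1}$, a contradiction.
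\end{example}

\section{Smooth subvarieties}

In this section the support $Y$ of $Z$ is smooth and non-empty, and $V_m(Y)=Y$ as schemes, with $m<d$. We take for $\mu$ the blow-up of $Y$, so that $F=G=E$. We write $N=N_{Y/X}$.

\begin{proposition}\label{prop:smooth}
If $u<2(d-m)$, then $\HH^0(Y,N(u-d))=0$ and the natural map
\[
 \HH^{k-1}\big(X,\Omega_X^{k+1}(d-u)\big)\to\HH^{k-1}\big(Y,\omega_Y\otimes N^\vee(d-u)\big)
\]
is surjective.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the kernel of the surjection $\Omega_P^{k+2}(\log X)\to\Omega^{k+1}_X\to\omega_Y\otimes N^\vee$. A monomial of degree $k+2$ in the basis of~\eqref{eq:logD} has $l$ factors among $\dd w_1,\dots,\dd w_k$, with $1\le l\le k$. A form lies in $\mathcal G$ exactly when the coefficients of the monomials with $l=1$ vanish on $Y$. On the other hand, each monomial contributes a summand $\co((l-2)E)$ to $\Omega^{k+2}_{\tP}(\log D)(-2E)$. By~\eqref{eq:direct}, this bundle has direct image $\mathcal G$ and no higher direct images.

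Apply Lemma~\ref{lem:vanishing} with $r=2$ and $j=k-1$. The Serre dual of the sheaf there is $\Omega^{k+2}_{\tP}(\log D)((d-u)H-2E)$. We get $\HH^q(P,\mathcal G(d-u))=0$ for $q\ge k$. Therefore
\[
 \HH^q\big(P,\Omega^{k+2}_P(\log X)(d-u)\big)\to\HH^q\big(Y,\omega_Y\otimes N^\vee(d-u)\big)
\]
is surjective for $q=k-1$ and $q=k$. The case $q=k-1$ gives the second claim. For $q=k$ the source is zero, since~\eqref{eq:koszul} resolves $\Omega^{k+2}_P(\log X)$ by $k$ sums of line bundles. Serre duality on $Y$ gives the first claim.
\end{proof}

\subsection{The exact range of reconstruction}

Let $\tau$ be the largest integer with $\HH^0(Y,N_{Y/P}(-\tau))\neq0$. We have $1\le\tau\le m$, since $N_{Y/P}(-1)$ is globally generated and $N_{Y/P}$ embeds in a sum of copies of $\co_Y(m)$.

\begin{corollary}\label{cor:level}
If $d\ge2m$, then $\tI_{Z,u}=I(Y)_u$ for all $u<d-\tau$. If moreover $\HH^1(P,\mathcal I_Y(d-\tau))=0$, then
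\[
 \tI_{Z,d-\tau}/I(Y)_{d-\tau}\simeq\HH^0(Y,N_{Y/P}(-\tau))\neq0 .
\]
\end{corollary}

\begin{proof}
We have $d-\tau<2(d-m)$, so Theorem~\ref{thm:second} and Lemma~\ref{lem:R1} apply in degrees $u\le d-\tau$. This gives the first claim. In degree $d-\tau$, the kernel of $\varphi\mapsto\varphi(f)$ is $\HH^0(Y,N(-\tau))$, which is zero by Proposition~\ref{prop:smooth}. By hypothesis, every $\varphi(f)$ is the restriction of a form.
\end{proof}

\begin{example}
Suppose that $Y$ is connected, that $I(Y)$ is generated by quadrics, and that their syzygies are generated by linear ones. We claim that $\tau=1$. Otherwise there is a non-zero $\varphi\in\HH^0(Y,N_{Y/P}(-2))$, and a basis $q_0,q_1,\dots$ of $I(Y)_2$ with $\varphi(q_0)=1$ and $\varphi(q_j)=0$ for $j>0$. Applying $\varphi$ to a linear syzygy $\sum\ell_jq_j=0$ gives $\ell_0\in I(Y)_1=0$. So no syzygy involves $q_0$, which is false for the Koszul syzygy of $q_0$ and $q_1$.

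It follows that $\tI_{Y,2}$ generates $I(Y)$ for every smooth $X\supset Y$ of degree $d\ge4$. This applies to the smooth rational normal scrolls of dimension $k$ and degree $k+2$, and to the Veronese and quintic del Pezzo surfaces in $\Pp^5$. For $k=1$ we recover the case of a twisted cubic on a quartic, observed experimentally in~\cite{MS} and proved in~\cite{CPS}.
\end{example}

\subsection{Semiregularity}

Recall that $Y$ is \emph{semiregular} in $X$ if Bloch's map $\HH^1(Y,N)\to\HH^{k+1}(X,\Omega^{k-1}_X)$ is injective. In that case $Y$ deforms along every small deformation of $X$ over a smooth base in which $[Y]$ remains a Hodge class~\cite[\S7]{Blo}.

\begin{corollary}\label{cor:semiregular}
If $d>2m$, then $Y$ is semiregular in $X$.
\end{corollary}

\begin{proof}
We have $d<2(d-m)$. For $u=d$, the map of Proposition~\ref{prop:smooth} is by definition the transpose of Bloch's map~\cite[\S1]{Blo}.
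\end{proof}

\begin{remark}
The bound cannot be lowered to $d=2m$ for any $m\geq2$. Take $k=1$ and $d=2m$ in Example~\ref{ex:sharp2}. The transpose of Bloch's map is then $\HH^0(X,\co_X(2m-4))\to\HH^0(Y,\co_Y(2m-4))$. Its cokernel is $(S/\fb)_{2m-4}$, which is the socle of $S/\fb$ and so is not zero.
\end{remark}

\end{document}
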